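\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,centering,vscale=0.8,hscale=0.78]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathsf{T}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Evolution equations in time-dependent modular spaces]
{The uniqueness threshold for parabolic equations\\ in time-dependent modular spaces}
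\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much continuity of the exponent is needed for the parabolic $p(t,x)$-Laplace equation to be well posed. Consider the bounded exponents that are at least $p>1$, are measurable in time, and have modulus of continuity $\omega$ in space. In dimension $d\geq2$, finite-energy solutions are unique for all such exponents if and only if $\int_0^1r^{\omega(r)/p}\,dr/r=+\infty$. The same condition characterises the energy equality. When the integral converges, we construct a continuous exponent with no Lavrentiev gap for which the zero initial datum has a nonzero solution. For the same exponent, a Lipschitz datum has two bounded solutions which satisfy the energy inequality and are limits of solutions with Lipschitz exponents. All these solutions are continuous in $L^2$. The positive part follows from a chain rule in time-dependent, possibly non-reflexive, Musielak--Orlicz spaces. We also find the thresholds for double-phase equations and for the linear heat equation with unbounded conductivity.
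\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about the Cauchy--Dirichlet problem
\begin{equation}\label{eq0}
\partial_tu-\dive A(t,x,\nabla u)=f\ \text{ in }Q:=(0,T)\times\Omega\,,\qquad
u|_{\partial\Omega}=0\,,\qquad u(0)=u_0\,.
\end{equation}
Here $\Omega\subset\R^d$ is a bounded Lipschitz domain, $u$ is scalar, and $A$ is a monotone field whose growth is governed by a convex function $M(t,x,|\xi|)$. The model is the equation with variable exponent
\begin{equation}\label{px}
\partial_tu-\dive\big(|\nabla u|^{p(t,x)-2}\nabla u\big)=f\,.
\end{equation}

The variational theory of Lions \cite{lions} rests on the chain rule $\langle\partial_tu,u\rangle=\frac{d}{dt}\frac12\norm{u}^2_{L^2}$. It yields the energy equality, it identifies the nonlinearity in the existence proof, and it gives uniqueness. Menovschikov, Molchanova \& Scarpa \cite{MMS} carried the chain rule, and with it well-posedness, to abstract modular spaces that need not be reflexive. Their modular does not depend on time. This is essential to their argument, which combines convolution in time with the Jensen inequality.

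Much less is known when the modular depends on time. For a measurable exponent bounded away from $1$ and $\infty$, Alkhutov \& Zhikov \cite{AZ1} constructed two kinds of solutions of \eqref{px}: $W$-solutions, in the space of all functions of finite energy, and $H$-solutions, in the closure of the smooth ones. Uniqueness and the energy equality were obtained for log-H\"older exponents, see \cite{AZ2,AS,DNR}. General functions $M$ that satisfy a balance condition in $(t,x)$ were treated by Chlebicka, Gwiazda \& Zatorska-Goldstein \cite{CGZ}; see also the survey \cite{Chl}. The strongest uniqueness theorem for \eqref{px} that we know is due to Bul\'i\v{c}ek, Gwiazda \& Skrzeczkowski \cite{BGS}. It needs no regularity in $t$, but keeps log-H\"older continuity in $x$. Conditions of the same kind underlie the recent work on stochastic equations \cite{GWWZ} and on parabolic double-phase problems \cite{KKS,KKO}.

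These hypotheses all exclude the Lavrentiev phenomenon: they make smooth functions dense in the energy space. For an autonomous gradient flow this phenomenon is the only source of ambiguity, since the flow is unique once the energy space has been chosen. Two basic questions are therefore left by the works above. Is this still so when $M$ depends on time? And how much continuity does \eqref{px} really need?

We answer both questions for $d\geq2$. Fix $p>1$ and a modulus of continuity $\omega$, and consider all bounded measurable exponents with $p(t,x)\geq p$ and $|p(t,x)-p(t,y)|\leq\omega(|x-y|)$. We prove that each of the chain rule, the energy equality, and uniqueness holds throughout this class if and only if
\begin{equation}\label{osgood}
\int_0^1r^{\omega(r)/p}\,\frac{dr}{r}=+\infty\,.
\end{equation}
For $\omega(r)=\kappa\log\log(1/r)/\log(1/r)$ this means $\kappa\leq p$, in every dimension. When \eqref{osgood} fails, uniqueness is lost for an exponent that has \emph{no} Lavrentiev gap, so that $W$-solutions and $H$-solutions are both non-unique. An integral of this type, with $d\,\omega(r)/p$ in the exponent, appears in Zhikov's sufficient condition for the density of smooth functions in the stationary case \cite{Zh}.

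The first main result is the chain rule of Theorem~\ref{thm:chain}, with the well-posedness that follows from it in Theorem~\ref{thm:wp}. We replace mollification by a Lipschitz truncation. This technique goes back to Acerbi \& Fusco \cite{AF}. Its parabolic versions \cite{KL,DSSV,KKS} use coverings by space-time cylinders adapted to the growth of the equation. Our truncation acts at each fixed time and is built from $L^2$-projections onto convex sets of Lipschitz functions. It is thus the gradient of a functional, and its pairing with $\partial_tu$ is an exact derivative.

The second main result is the ill-posedness of Theorem~\ref{thm:ill}. The idea is that diffusion can imitate transport. Let thin layers of high conductivity move with the level sets of a function carried by an incompressible flow. The temperature stays almost constant along each layer, and so it follows the flow at a small cost in energy. We choose a flow that mixes down to arbitrarily small scales and then unmixes, and the costs are summable when \eqref{osgood} fails. Several ingredients come from the theory of transport equations. The rotating squares are Depauw's \cite{Dep}, and their use to refine a striped pattern is close to \cite{EZ}; see \cite{ACM} for self-similar mixing. Mixing, modifying the finest scale, and unmixing is the mechanism behind the lack of selection in \cite{DLG,CCS}. Asynchronous cascades appear in \cite{BCK}. In those works, as in \cite{MS}, the drift is part of the equation. Here there is no drift, and the equation is an isotropic convex gradient flow at every instant.

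The same arguments give the thresholds for double-phase growth and for the linear heat equation with unbounded conductivity. We treat only scalar equations and isotropic functions $M$, and we do not decide whether two different solutions can both satisfy the energy \emph{equality}.

Section~\ref{sec:modular} collects preliminary facts, and Section~\ref{sec:setting} contains the assumptions and the main results. The chain rule, well-posedness, and ill-posedness are proved in Sections~\ref{sec:chain}, \ref{sec:wp}, and \ref{sec:ill}. Section~\ref{sec:appl} derives the thresholds for the three model equations.

\section{Preliminaries on time-dependent modular spaces}
\label{sec:modular}

We set $H:=L^2(\Omega)$, with norm $\norm{\cdot}$ and scalar product $(\cdot,\cdot)$. Functions on $\Omega$ are extended by zero. We write $\med(a,b,c)$ for the median of three numbers, and $\nabla$ for the gradient in $x$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\colon[0,+\infty)\to[0,+\infty)$ with $\omega(0)=0$.

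\begin{defin}
A modular density is a function $M\colon Q\times[0,+\infty)\to[0,+\infty)$ that is measurable in $(t,x)$, is convex in its last variable $z$, and vanishes at $z=0$. Its conjugate is $M^*(t,x,y):=\sup_{z\geq0}\{yz-M(t,x,z)\}$. We call $M$ integrable if $M(\cdot,z)$ and $M^*(\cdot,z)$ belong to $L^1(Q)$ for every $z\geq0$.
\end{defin}

We usually omit $(t,x)$, and for a vector $\xi$ we write $M(\xi)$ for $M(t,x,|\xi|)$. The modular space $L^M$ consists of the measurable fields $\xi\colon Q\to\R^d$ with $M(\alpha\xi)\in L^1(Q)$ for some $\alpha>0$. The space $L^{M^*}$ is defined in the same way. The function $M(z)/z$ is nondecreasing, and
\begin{equation}\label{young}
yz\leq M(z)+M^*(y)\,,\qquad M^*\big(M(z)/z\big)\leq M(z)\,.
\end{equation}
In particular $|F||\xi|\in L^1(Q)$ for $\xi\in L^M$ and $F\in L^{M^*}$. For measurable $E\subset Q$ and $z>0$ we also get
\begin{equation}\label{ui}
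z\int_E|\xi|\leq\int_QM(\xi)+\int_EM^*(z)\,,\qquad
z\int_E|F|\leq\int_QM^*(F)+\int_EM(z)\,.
\end{equation}
Hence, if $M$ is integrable, the sublevels of $\int_QM$ and $\int_QM^*$ are uniformly integrable. Both functionals are weakly lower semicontinuous in $L^1$, by convexity and the Fatou lemma.

We need the usual non-reflexive form of Minty's argument (compare \cite{GS}).

\begin{lem}\label{lem:minty}
Let $A\colon Q\times\R^d\to\R^d$ be a monotone Carath\'eodory field with $A(\xi)\cdot\xi\geq-\kappa$ for some $\kappa\in L^1(Q)$. Suppose that $\xi_n\wto\xi$ and $A(\xi_n)\wto F$ in $L^1(Q)$, that $F\cdot\xi\in L^1(Q)$, and that $\limsup_n\int_QA(\xi_n)\cdot\xi_n\leq\int_QF\cdot\xi$. Then $F=A(\xi)$.
\end{lem}

\begin{proof}
The sets $Q_j:=\{|\xi|+\max_{|b|\leq1}|A(\xi+b)|\leq j\}$ exhaust $Q$. Let $b$ be a measurable field with $|b|\leq\one_{Q_i}$, and let $h\in(0,1)$ and $j\geq i$. Integrating $(A(\xi_n)-A(\xi+hb))\cdot(\xi_n-\xi-hb)\geq0$ over $Q_j$ and letting $n\to\infty$ gives
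\[
0\leq\int_{Q\setminus Q_j}(F\cdot\xi+\kappa)+h\int_{Q_i}\big(A(\xi+hb)-F\big)\cdot b\,.
\]
Let $j\to\infty$, divide by $h$, and let $h\searrow0$. Since $b$ and $i$ are arbitrary, the claim follows.
\end{proof}

\section{Variational setting and main results}
\label{sec:setting}

\subsection{Assumptions}
The positive results are proved in the following framework.

\begin{description}
\item[H0] $M$ is an integrable modular density.
\item[H1] There are numbers $\lambda_n,\theta_n\geq1$ and measurable sets $E_n\subset Q$ such that
\[
\lambda_{n+1}\geq2\lambda_n\,,\qquad
\frac{\lambda_{n+1}}{\theta_{n+1}}\geq2\,\frac{\lambda_n}{\theta_n}\,,\qquad
\int_{E_n}M(\lambda_n)\to0\,,
\]
and, for almost every $t$ and all $x,y\in\Omega$,
\begin{equation}\label{balance}
M(t,y,\lambda_n/\theta_n)\leq M(t,x,\lambda_n)\qquad\text{if }|x-y|\leq1/\lambda_n\text{ and }(t,y)\notin E_n\,.
\end{equation}
Moreover, one of the following holds:
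\begin{description}
\item[H1i] the sequence $(\theta_n)_n$ is bounded;
\item[H1ii] $\sum_n1/\theta_n=+\infty$, and there are $p>1$ and $C>0$ such that $M(z)/z^p\leq CM(z')/z'^p$ for $1\leq z\leq z'$.
\end{description}
\item[H2] $A\colon Q\times\R^d\to\R^d$ is a monotone Carath\'eodory field, and there are $c>0$ and $\kappa\in L^1(Q)$ such that
\[
M(c\xi)+M^*(cA(\xi))\leq A(\xi)\cdot\xi+\kappa\qquad\forall\,\xi\in\R^d\,.
\]
\end{description}

\begin{remark}[Assumption {\bf H1}]
Values of $M$ at different times are never compared. The number $\theta_n$ measures the oscillation of $M$ on the length scale of a bounded function with slope $\lambda_n$. With $E_n=\emptyset$, case {\bf H1i} is essentially the isotropic balance condition of \cite{BGS}, required only along a sequence of scales. It involves neither $\Delta_2$ nor $\nabla_2$. The new case is {\bf H1ii}, where the oscillation may be unbounded.
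\end{remark}

\begin{remark}[Assumption {\bf H2}]
For the densities $z^{p(t,x)}$, $z^p+a(t,x)z^q$, and $\rho(t,x)z^2$, the usual operator is
\begin{equation}\label{model}
A_M(t,x,\xi):=M(t,x,|\xi|)\,\xi/|\xi|^2\,.
\end{equation}
It is odd, continuous, and strictly monotone in $\xi$. By \eqref{young} it satisfies {\bf H2} with $c=1/2$ and $\kappa=0$.
\end{remark}

\subsection{The variational setting}
Let $\mathcal U$ be the space of weakly continuous functions $u\colon[0,T]\to H$ such that $u\in L^1(0,T;W^{1,1}_0(\Omega))$ and $\nabla u\in L^M$.

\begin{defin}\label{def:sol}
Let $u_0\in H$ and $f\in L^1(0,T;H)$. A solution of \eqref{eq0} is a function $u\in\mathcal U$ with $u(0)=u_0$ and $A(\nabla u)\in L^{M^*}$ that satisfies the equation in the sense of distributions on $Q$.
\end{defin}

\subsection{Main results}
We begin with the positive statements.

\begin{thm}[Chain rule]\label{thm:chain}
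Assume {\bf H0--H1}. Let $u\in\mathcal U$ satisfy $\partial_tu=\dive F+f$ in distributions, with $F\in L^{M^*}$ and $f\in L^1(0,T;H)$. Then $u\in C^0([0,T];H)$ and
\begin{equation}\label{chain}
\frac12\norm{u(t)}^2+\int_0^t\!\!\int_\Omega F\cdot\nabla u=\frac12\norm{u(0)}^2+\int_0^t(f,u)\qquad\forall\,t\in[0,T]\,.
\end{equation}
\end{thm}

For a solution of \eqref{eq0}, we call \eqref{chain} with $F=A(\nabla u)$ the \emph{energy equality}.

\begin{thm}[Well-posedness]\label{thm:wp}
Assume {\bf H0--H2}. For every $u_0\in H$ and $f\in L^1(0,T;H)$, problem \eqref{eq0} has exactly one solution. It belongs to $C^0([0,T];H)$ and satisfies the energy equality. Two solutions $u_1,u_2$ with forcing terms $f_1,f_2$ satisfy, for all $t$,
\begin{multline}\label{dep}
\norm{(u_1-u_2)(t)}^2+2\int_0^t\!\!\int_\Omega\big(A(\nabla u_1)-A(\nabla u_2)\big)\cdot\nabla(u_1-u_2)\\
\leq\big(\norm{(u_1-u_2)(0)}+\norm{f_1-f_2}_{L^1(0,T;H)}\big)^2\,.
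\end{multline}
\end{thm}

The next result describes what happens beyond {\bf H1}. Let $p>1$. We consider three families of densities, each depending on a coefficient $\pi=\pi(t,x)\geq0$.
\begin{description}
\item[V] $M=z^{p+\pi}$, and $\omega$ is any modulus for which \eqref{osgood} fails.
\item[D] $M=z^p+\pi z^q$ and $\omega(r)=r^\alpha$, where $0<\alpha\leq1$ and $q>p+\alpha$.
\item[W] $M=(1+\pi)z^2$ and $p=2$.
\end{description}

\begin{thm}[Ill-posedness]\label{thm:ill}
Let $d\geq2$, $A=A_M$, and $f=0$. In cases {\bf V} and {\bf D} there is a coefficient $\pi$, with $\sup\pi$ as small as we wish and with
\begin{equation}\label{modulus}
|\pi(t,x)-\pi(t',x')|\leq\omega\big(|x-x'|+|t-t'|^{1/p}\big)\,,
\end{equation}
and in case {\bf W} there is a coefficient $\pi$ with $\exp(\pi^\beta)\in L^1(Q)$ for all $\beta\in(0,1/2)$, such that the following hold.
\begin{enumerate}
\item[(i)] There is no Lavrentiev gap: every $u\in L^2(Q)\cap L^1(0,T;W^{1,1}_0(\Omega))$ with $\nabla u\in L^M$ is the limit in $L^2(Q)$ of functions $u_j\in C^\infty_c(Q)$ with $\int_QM(\nabla u_j-\nabla u)\to0$.
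\item[(ii)] The zero initial datum has a nonzero solution in $C^0([0,T];H)$.
\item[(iii)] Some compactly supported Lipschitz initial datum has two different solutions in $C^0([0,T];H)\cap L^\infty(Q)$, both of which satisfy
\begin{equation}\label{en_ineq}
\frac12\norm{u(t_2)}^2+\int_{t_1}^{t_2}\!\!\int_\Omega A(\nabla u)\cdot\nabla u\leq\frac12\norm{u(t_1)}^2\qquad\text{for all }0\leq t_1\leq t_2\leq T\,.
\end{equation}
Each is the limit in $L^2(Q)$ of the unique solutions with the same datum for a sequence of Lipschitz coefficients $\pi^n\to\pi$. The coefficients converge uniformly in cases {\bf V} and {\bf D}, and in $L^r(Q)$ for all $r<\infty$ in case {\bf W}.
\end{enumerate}
\end{thm}

The spaces in Theorem~\ref{thm:ill} are reflexive. Uniqueness under reflexivity alone is announced in the abstract of \cite{CGZ}. For time-dependent $M$ and the solutions of Definition~\ref{def:sol}, the theorem shows that a further hypothesis is needed, even when smooth functions are dense.

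Together, the three theorems give the following characterisation.

\begin{thm}[The threshold for variable exponents]\label{thm:sharp}
Let $d\geq2$ and $p>1$, and let $\omega$ be a modulus. Let $\mathcal P$ be the class of bounded measurable exponents with $p(t,x)\geq p$ and $|p(t,x)-p(t,y)|\leq\omega(|x-y|)$. The following are equivalent:
\begin{enumerate}
\item[(a)] condition \eqref{osgood} holds;
\item[(b)] for every exponent in $\mathcal P$, the conclusion of Theorem~\ref{thm:chain} holds with $M=z^{p(t,x)}$;
\item[(c)] for every exponent in $\mathcal P$, all solutions of \eqref{px} satisfy the energy equality;
\item[(d)] for every exponent in $\mathcal P$ and all data, \eqref{px} has exactly one solution.
\end{enumerate}
\end{thm}

\section{Proof of the chain rule}
\label{sec:chain}

\subsection{Projection onto Lipschitz functions}
Let $g_-\leq g_+$ be $\mu$-Lipschitz functions on $\R^d$ that vanish outside $\Omega$. Set $L:=2\sqrt d\,\mu$ and
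\[
\mathcal K:=\{v\colon\R^d\to\R:\ v\text{ is $L$-Lipschitz},\ g_-\leq v\leq g_+\}\,.
\]
This set is convex and is compact in $C^0(\overline\Omega)$. The projection $P\colon H\to\mathcal K$ is the gradient of the $C^1$ functional $\frac12\norm{u}^2-\frac12\dist(u,\mathcal K)^2$. It is characterised by
\begin{equation}\label{vi}
(u-Pu,\tilde v-Pu)\leq0\qquad\forall\,\tilde v\in\mathcal K\,.
\end{equation}
By compactness and \eqref{vi}, $u_k\wto u$ in $H$ implies $Pu_k\to Pu$ uniformly.

\begin{lem}\label{lem:proj}
Let $D:=\{g_-<g_+\}$. For every $u\in H\cap W^{1,1}_0(\Omega)$,
\[
\mu\,\big|\{Pu\neq\med(g_-,u,g_+)\}\big|\leq2d\int_{D\cap\{|\nabla u|>\mu\}}|\nabla u|\,.
\]
\end{lem}

\begin{proof}
Write $v:=Pu$.

{\sc Step 1}. We estimate the set $\{|\nabla v|=L\}$ by comparing $v$ with its translates, as in the theory of complete contractions \cite{BC}. For $h\in\R^d$ and $\eps>0$ let $w:=(v-v(\cdot+h)-\mu|h|)_+$ and $w_\eps:=\min\{w,\eps\}$. The functions
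\begin{align*}
v-w_\eps&=\max\big\{\min\{v,v(\cdot+h)+\mu|h|\},\,v-\eps\big\}\,,\\
v+w_\eps(\cdot-h)&=\min\big\{\max\{v,v(\cdot-h)-\mu|h|\},\,v+\eps\big\}
\end{align*}
belong to $\mathcal K$, because $v(\cdot+h)+\mu|h|\geq g_-$ and $v(\cdot-h)-\mu|h|\leq g_+$. In particular $\{w>0\}\subset D$. Inserting both functions in \eqref{vi} and adding, we find
\[
\int_{\R^d}\big(v-v(\cdot+h)-\mu|h|\big)w_\eps\leq\int_{\R^d}\big(u-u(\cdot+h)-\mu|h|\big)w_\eps\,.
\]
Dividing by $\eps$ and letting $\eps\searrow0$ gives $\int w\leq\int_D(u-u(\cdot+h)-\mu|h|)_+$. Take $h=-se$ with $|e|=1$, divide by $s$, and let $s\searrow0$. This yields
\[
\int_{\R^d}(\partial_ev-\mu)_+\leq\int_D(\partial_eu-\mu)_+\,.
\]
Where $|\nabla v|=L$, we have $\partial_ev\geq2\mu$ for one of the $2d$ signed coordinate directions. Thus $\mu|\{|\nabla v|=L\}|$ satisfies the stated bound.

{\sc Step 2}. Let $x_0$ be a Lebesgue point of $u$ at which $v$ is differentiable and $|\nabla v(x_0)|<L$. It remains to show that $v=\med(g_-,u,g_+)$ at $x_0$. There are $\beta,r_0>0$ with $|v(x)-v(x_0)|\leq(L-\beta)|x-x_0|$ for $|x-x_0|\leq r_0$. Using the Lipschitz bound on the rest of the segment from $x_0$ to $x$, we get
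\[
|v(x)-v(x_0)|\leq L|x-x_0|-\beta\min\{|x-x_0|,r_0\}\qquad\forall\,x\in\R^d\,.
\]
For $0<s<\beta r_0$ set $\varphi_s(x):=(v(x_0)+s-L|x-x_0|-v(x))_+$. Then
\[
(s-2L|x-x_0|)_+\leq\varphi_s(x)\leq(s-\beta|x-x_0|)_+\,,
\]
and $v+\varphi_s$ is $L$-Lipschitz. If $v(x_0)<g_+(x_0)$, then $v+\varphi_s\in\mathcal K$ for small $s$, and \eqref{vi} gives $\int(u-v)\varphi_s\leq0$. Dividing by $\int\varphi_s$ and letting $s\searrow0$, we obtain $u(x_0)\leq v(x_0)$. In the same way, $v(x_0)>g_-(x_0)$ implies $u(x_0)\geq v(x_0)$. These two implications characterise the median.
\end{proof}

\subsection{The truncation}
Let $g\geq0$ be a compactly supported Lipschitz function on $\R^d$. Set
\[
\TT_gu:=\med(-g,u,g)\,,\qquad J_g(u):=\tfrac12\norm{u}^2-\tfrac12\norm{(|u|-g)_+}^2\,,\qquad u\in H\,.
\]
The functional $J_g$ is convex, and its gradient is the $1$-Lipschitz map $\TT_g$.

\begin{lem}\label{lem:trunc}
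There is $C=C(\Omega,g)$ with the following property. For each $\lambda\geq1$ there are a functional $J^\lambda\in C^1(H)$, with gradient $\TT^\lambda$, and finitely many balls $D_i$ of diameter $1/\lambda$, which meet $\{g>0\}$ and satisfy $\sum_i\one_{D_i}\leq C$, such that:
\begin{enumerate}
\item[(a)] $\TT^\lambda u$ is $C\lambda$-Lipschitz on $\R^d$, vanishes outside $\Omega$, and satisfies $|\TT^\lambda u|\leq g$;
\item[(b)] if $u_k\wto u$ in $H$, then $\TT^\lambda u_k\to\TT^\lambda u$ uniformly and $J^\lambda(u_k)\to J^\lambda(u)$;
\item[(c)] if $u\in H\cap W^{1,1}_0(\Omega)$, then $\{\TT^\lambda u\neq\TT_gu\}$ is covered by sets $B_i\subset D_i\cap\Omega$ with
\[
\lambda|B_i|\leq C\int_{D_i\cap\{|\nabla u|>\lambda\}}|\nabla u|\,;
\]
\item[(d)] $J^\lambda(u)\to J_g(u)$ as $\lambda\to\infty$, for every $u\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta(x):=\dist(x,\R^d\setminus\Omega)$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $u\in W^{1,1}_0(\Omega)$ we have the pointwise Hardy inequality
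\begin{equation}\label{hardy}
|u(x)|\leq C_\Omega\,\delta(x)\,\mathcal M\big(|\nabla u|\one_{B(x,2\delta(x))}\big)(x)\qquad\text{for a.e. }x\in\Omega
\end{equation}
(see \cite{Haj}). Indeed, $u$ vanishes on a fixed fraction of $B:=B(x,2\delta(x))$, so that $|u(x)|\leq C\int_B|x-y|^{1-d}|\nabla u(y)|\,dy$ by \cite[Lem.~7.16]{GT}.

Put $\hat g:=\min\{g,K_0\lambda\delta\}$ with $K_0:=2C_\Omega+8\sup g$. Take a partition of unity on $\R^d$ with $|\nabla\eta_i|\leq C\lambda$, where $\eta_i$ is supported in a ball $D_i'$ of radius $1/(4\lambda)$ and the doubled balls $D_i$ have bounded overlap. Let $i=1,\dots,N$ be the indices for which $D_i'$ meets $\{\hat g>0\}$. We slice the interval $[-\hat g,\hat g]$ by the functions
\[
g_i:=\hat g\,\Big(-1+2\sum_{j=1}^i\eta_j\Big)\,,\qquad -\hat g=g_0\leq g_1\leq\dots\leq g_N=\hat g\,.
\]
They are $\mu$-Lipschitz with $\mu=C\lambda\geq\lambda$, and $\{g_{i-1}<g_i\}\subset D_i'$. Let $P_i$ be the projection associated with the pair $(g_{i-1},g_i)$, and define
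\[
\TT^\lambda u:=g_0+\sum_{i=1}^N(P_iu-g_{i-1})\,,\qquad J^\lambda(u):=\int_0^1\big(\TT^\lambda(su),u\big)\,ds\,.
\]
Each $P_i$ is a gradient, so $\TT^\lambda$ is the gradient of $J^\lambda$. Since $0\leq P_iu-g_{i-1}\leq g_i-g_{i-1}$, the $i$-th summand vanishes outside $D_i'$, and (a) follows. Property (b) is inherited from the $P_i$.

To prove (c), observe that
\[
g_0+\sum_{i=1}^N\big(\med(g_{i-1},u,g_i)-g_{i-1}\big)=\med(-\hat g,u,\hat g)\,.
\]
Lemma~\ref{lem:proj} therefore covers $\{\TT^\lambda u\neq\med(-\hat g,u,\hat g)\}$ in the required way. If $\med(-\hat g,u,\hat g)\neq\TT_gu$ at $x\in\Omega$, then $K_0\lambda\delta(x)<\min\{g(x),|u(x)|\}$. Such a point lies in some $D_i'$ with $i\leq N$, and $B(x,2\delta(x))\subset D_i$. By \eqref{hardy}, $\mathcal M(|\nabla u|\one_{D_i})(x)>2\lambda$, and so $\mathcal M(|\nabla u|\one_{D_i\cap\{|\nabla u|>\lambda\}})(x)>\lambda$. The weak $L^1$ inequality completes the proof of (c).

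Finally, (c) gives $J^\lambda(u)=J_g(u)$ if $u\in C_c^\infty(\Omega)$ and $\lambda\geq\sup|\nabla u|$. All these functionals are $\norm{g}$-Lipschitz on $H$, so (d) follows by density.
\end{proof}

\subsection{The truncated chain rule}
We prove a local statement, which will also be used in Section~\ref{sec:ill}.

\begin{prop}\label{prop:local}
Let $g$ be as above, and let $O\subset\R^d$ be an open set containing its support. Assume {\bf H0}, and assume {\bf H1} with $\Omega\cap O$ in place of $\Omega$. If $u$, $F$, $f$ are as in Theorem~\ref{thm:chain}, then
\begin{equation}\label{local}
J_g(u(t))-J_g(u(0))=\int_0^t\!\!\int_\Omega\big(f\,\TT_gu-F\cdot\nabla\TT_gu\big)\qquad\forall\,t\in[0,T]\,.
\end{equation}
\end{prop}

\begin{proof}
Multiplying $u,F,f,g$ by a small constant, we may assume that $M(\nabla u)$ and $M^*(2F)$ are integrable.

{\sc Step 1}. We claim that \eqref{local} holds with $(J^\lambda,\TT^\lambda)$ in place of $(J_g,\TT_g)$. For $t>T$, extend $u$ by $u(T)$ and $F,f$ by zero. Let $u_\eps(t):=\eps^{-1}\int_t^{t+\eps}u$, and define $F_\eps,f_\eps$ similarly. Then $u_\eps$ is Lipschitz with values in $H$, and
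\[
(\partial_tu_\eps,\varphi)=\int_\Omega(f_\eps\varphi-F_\eps\cdot\nabla\varphi)
\]
for $\varphi\in C_c^\infty(\Omega)$. By approximation this holds for every Lipschitz $\varphi$ that vanishes outside $\Omega$. Taking $\varphi=\TT^\lambda u_\eps$ proves the claim for $(u_\eps,F_\eps,f_\eps)$. As $\eps\searrow0$ we have $u_\eps(t)\wto u(t)$ for every $t$. By Lemma~\ref{lem:trunc}(a)--(b), $\TT^\lambda u_\eps$ and its gradient converge weakly* in $L^\infty(Q)$ to $\TT^\lambda u$ and its gradient. Since $F_\eps\to F$ and $f_\eps\to f$ in $L^1(Q)$, the claim follows.

{\sc Step 2}. Let $\mathcal B_n:=\{\TT^{\lambda_n}u\neq\TT_gu\}\subset Q$. By Lemma~\ref{lem:trunc}(c), $|\mathcal B_n|\to0$. Outside $\mathcal B_n$ the two truncations have the same gradient almost everywhere, and $|F||\nabla\TT_gu|$ is integrable. In view of Step~1 and Lemma~\ref{lem:trunc}(a),(d), it suffices to show that
\begin{equation}\label{goal}
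\liminf_{n\to\infty}\int_{\mathcal B_n}\lambda_n|F|=0\,.
\end{equation}
By \eqref{young}, $\lambda_n|E_n|\leq\int_{E_n}M(\lambda_n)+\int_QM^*(1)$, so $|E_n|\to0$. Hence
\[
\int_{E_n}\lambda_n|F|\leq\int_{E_n}\big(M(\lambda_n)+M^*(F)\big)\to0\,.
\]
For large $n$, the balls $D_i$ associated with $\lambda_n$ lie in $O$. Put $\lambda_n':=\lambda_n/\theta_n$. Fix $t$ and $i$, and let $m:=\inf_{x\in D_i\cap\Omega}M(t,x,\lambda_n)$. By \eqref{balance}, at every point of $\{t\}\times B_i$ outside $E_n$ we have either $\lambda_n'|F|\leq m$ or $\lambda_n'|F|>M(\lambda_n')$. Moreover,
\[
m|B_i|\leq C\int_{D_i\cap\{|\nabla u|>\lambda_n\}}|\nabla u|\,\frac{M(\lambda_n)}{\lambda_n}\,.
\]
Summing over $i$ and integrating in time, we obtain
\[
\int_{\mathcal B_n\setminus E_n}\lambda_n|F|\leq C\theta_n(a_n+b_n)\,,
\]
where, with integrals taken within $(0,T)\times(\Omega\cap O)$,
\[
a_n:=\int_{\{|\nabla u|>\lambda_n\}}|\nabla u|\,\frac{M(\lambda_n)}{\lambda_n}\,,\qquad
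b_n:=\int_{\{\lambda_n'|F|>M(\lambda_n')\}}\lambda_n'|F|\,.
\]

{\sc Step 3}. On the domain of integration of $b_n$ we have $\lambda_n'|F|\leq2\lambda_n'|F|-M(\lambda_n')\leq M^*(2F)$. Since $\lambda_{n+1}'\geq2\lambda_n'$, it follows that $\sum_nb_n\leq2\int_QM^*(2F)$. Also, $a_n\leq\int_{\{|\nabla u|>\lambda_n\}}M(\nabla u)\to0$. This proves \eqref{goal} under {\bf H1i}. Under {\bf H1ii},
\[
\sum_{n:\,\lambda_n<z}z\,\frac{M(\lambda_n)}{\lambda_n}\leq CM(z)\sum_{n:\,\lambda_n<z}\Big(\frac{\lambda_n}{z}\Big)^{p-1}\leq CM(z)\,,
\]
so that $\sum_n(a_n+b_n)<+\infty$. As $\sum_n1/\theta_n=+\infty$, we conclude that $\liminf_n\theta_n(a_n+b_n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Apply Proposition~\ref{prop:local} with $O=\R^d$ and with $g$ equal to a constant $K$ on $\Omega$. Then $\nabla\TT_gu=\one_{\{|u|<K\}}\nabla u$, and dominated convergence as $K\to\infty$ gives \eqref{chain}. Thus $\norm{u(\cdot)}$ is continuous. Since $u$ is weakly continuous, it is strongly continuous.
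\end{proof}

Subtracting \eqref{local} from \eqref{chain}, we also obtain, for $K\geq0$,
\begin{equation}\label{tail}
\frac12\norm{(|u|-K)_+}^2\Big|_0^t=\int_0^t\!\!\int_{\{|u|>K\}}\big(f\,(u-K\operatorname{sign}u)-F\cdot\nabla u\big)\,.
\end{equation}

\section{Proof of well-posedness}
\label{sec:wp}

With the chain rule at hand, Theorem~\ref{thm:wp} follows by the classical scheme.

\subsection{Approximation and uniform estimates}
Choose increasing finite-dimensional subspaces $V_n\subset C_c^\infty(\Omega)$ whose union is dense in $C_c^\infty(\Omega)$ for the norm of $C^1(\overline\Omega)$. For $|\xi|\leq R$, {\bf H2} gives
\[
2R|A(\xi)|\leq M(2R/c)+M^*(cA(\xi))\leq M(2R/c)+R|A(\xi)|+\kappa\,,
\]
so $\sup_{|\xi|\leq R}|A(\xi)|\in L^1(Q)$. By Carath\'eodory's theorem, the Galerkin system in $V_n$ has a local solution $u_n$ that starts from the orthogonal projection of $u_0$. It satisfies the energy equality. By {\bf H2} and the Gronwall lemma, $u_n$ is global and
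\[
\sup_{t\in[0,T]}\norm{u_n(t)}^2+\int_Q\big(M(c\nabla u_n)+M^*(cA(\nabla u_n))\big)\leq C\,.
\]

\subsection{Passage to the limit}
By \eqref{ui}, along a subsequence $A(\nabla u_n)\wto F$ in $L^1(Q)$, with $F\in L^{M^*}$. The Galerkin equations then show that $u_n(t)\wto u(t)$ in $H$ for every $t$, where $u$ is weakly continuous, $u(0)=u_0$, and $\partial_tu=\dive F+f$. Again by \eqref{ui}, $\nabla u_n\wto\nabla u$ in $L^1(Q)$, and $u\in\mathcal U$. Theorem~\ref{thm:chain} gives
\[
\limsup_{n\to\infty}\int_QA(\nabla u_n)\cdot\nabla u_n\leq\frac12\norm{u_0}^2-\frac12\norm{u(T)}^2+\int_0^T(f,u)=\int_QF\cdot\nabla u\,.
\]
Lemma~\ref{lem:minty} yields $F=A(\nabla u)$, so $u$ is a solution.

\subsection{Continuous dependence}
Theorem~\ref{thm:chain} applies to every solution and to the difference $v:=u_1-u_2$ of two solutions. It shows that the left-hand side of \eqref{dep} is at most
\[
y(t):=\norm{v(0)}^2+2\int_0^t\norm{f_1-f_2}\norm{v}\,.
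\]
By monotonicity $\norm{v}^2\leq y$, so $y'\leq2\norm{f_1-f_2}\sqrt y$. This proves \eqref{dep} and uniqueness.\qed

\section{Proof of ill-posedness}
\label{sec:ill}

We first build explicit Lipschitz trajectories that pass through very small scales, with gradient and flux of small modular. We then show that true solutions stay close to them. The construction uses the scales $2^{-k}$ for $k\geq k_0$, where $k_0$ is a large integer that is fixed in Subsection~\ref{ssec:est}. Until then, the constants $C$ do not depend on $k$, on $k_0$, or on the approximation index $n$.

\subsection{The parameters}
In each of the three cases, write $M=\mathsf M(\pi,z)$. Note that $\mathsf M(0,z)=z^p$, that $\mathsf M(\sigma,z)\geq z^p-1$, and that $\mathsf M(\sigma,z)/z^p$ is nondecreasing in $z$. Let $r_k:=2^{-k-\sqrt k}$, and set
\[
\begin{array}{lll}
\text{in case {\bf V}:}&\sigma_k:=\omega(r_k)\,,\quad&h_k:=\max\{k^{-2},2^{-k\sigma_k/(p+\sigma_k)}\}\,,\\[2pt]
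\text{in case {\bf D}:}&\sigma_k:=\omega(r_k)\,,&h_k:=k^{-2}\,,\\[2pt]
\text{in case {\bf W}:}&\sigma_k:=h_k^{-2}\,,&h_k:=(k\log^2k)^{-1}\,.
\end{array}
\]
For large $k$ we have $\sigma_k\leq1$ in cases {\bf V} and {\bf D}, and $\sigma_k\leq k^4$ in case {\bf W}. In all cases, for $k\geq k_0$,
\begin{equation}\label{param}
k^{-2}\leq h_k\leq1\,,\qquad\mathsf M(\sigma_k,h_k2^k)\geq2^{kp}\,,\qquad\sum_kh_k<+\infty\,.
\end{equation}
In case {\bf D} the middle inequality follows from $q>p+\alpha$. The only other point that is not immediate is the summability in case {\bf V}. For $r\in[r_{k+1},r_k]$ we have $r^{\omega(r)/p}\geq(r_k/4)^{\sigma_k/p}$. Since \eqref{osgood} fails, $\sum_kr_k^{\sigma_k/p}<+\infty$. If $\sigma_k\leq k^{-1/2}$, then
\[
\frac{(k+\sqrt k)\sigma_k}{p}-\frac{k\sigma_k}{p+\sigma_k}\leq\sqrt k\,\sigma_k+k\sigma_k^2\leq2\,,
\]
so $2^{-k\sigma_k/(p+\sigma_k)}\leq4r_k^{\sigma_k/p}$. Otherwise $2^{-k\sigma_k/(p+\sigma_k)}\leq2^{-\sqrt k/(p+1)}$. Both bounds are summable.

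The time scales of the construction are
\[
\tau_k:=h_k2^{-kp}\,,\qquad s_k:=\sum_{j\geq k}\tau_j\,,\qquad I_k:=[s_{k+1},s_k]\,,\qquad t_0:=3s_{k_0}<T\,.
\]

\subsection{The mixing flow}
Let $\nabla^\perp:=(-\partial_2,\partial_1,0,\dots,0)$ and $\{f,g\}:=\nabla^\perp f\cdot\nabla g$. For Lipschitz $f$ and $g$ we have $\dive(g\nabla^\perp f)=\{f,g\}$.

Let $\Gamma\colon\R\to\partial[-1,1]^2$ run counterclockwise around the square at speed $2$, so that one unit of the parameter is a quarter turn. For $y=\rho\,\Gamma(b)$ with $0\leq\rho\leq1$, and for $\vartheta\in\R$, set
\[
V(\vartheta,y):=\rho\,\Gamma_1(b-\vartheta)\,,\qquad\Psi(y):=\rho^2-1\,.
\]
These functions are Lipschitz, and $\nabla^\perp\Psi=\rho\,\Gamma'(b)$. Hence $\partial_\vartheta V+\{\Psi,V\}=0$ almost everywhere. Let $\Lambda$ be the $4$-periodic sawtooth with $\Lambda(r)=r$ on $[-1,1]$ and $\Lambda(r)=2-r$ on $[1,3]$. We extend $V$ and $\Psi$ to $y\in\R^2$ as
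\[
V\big(\vartheta,\Lambda(y_1),\Lambda(y_2)\big)\qquad\text{and}\qquad\Lambda'(y_1)\Lambda'(y_2)\,\Psi\big(\Lambda(y_1),\Lambda(y_2)\big)\,.
\]
As $\Psi$ vanishes on the boundary of the square, both extensions are bounded and Lipschitz. They satisfy $|V|\leq1$ and
\begin{equation}\label{move}
\partial_\vartheta V+\{\Psi,V\}=0\,,\qquad V(0,y)=\Lambda(y_1)\,,\qquad V(\pm1,y)=\pm\Lambda(y_2)\,.
\end{equation}
Let $i(k):=1$ for odd $k$ and $i(k):=2$ for even $k$. Put
\[
\phi_k(x):=\Lambda(2^kx_{i(k)})\,,\qquad R_kx:=(2^{k+1}x_{i(k+1)},2^kx_{i(k)})\,,
\]
and regard $R_k$ as a $2\times2$ matrix acting on $(x_1,x_2)$. Then $V(0,R_kx)=\phi_{k+1}(x)$ and $V(\pm1,R_kx)=\pm\phi_k(x)$. Moreover, $\phi_k\to0$ and $\phi_k^2\to1/3$ weakly* in $L^\infty$.

\subsection{Cut-offs and delay}
To obtain solutions that are continuous in $H$, we make the singular time depend on $x_1$.

By \eqref{param} there is a nondecreasing sequence of integers $N_k\to\infty$ with $N_{k+1}\leq N_k+1$, $4^{N_k}\leq k$, and $\sum_kN_kh_k<+\infty$. We take $k_0$ so large that $N_{k_0}\geq1$. Fix a nonzero $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$, a dense sequence $(c_j)_{j\geq1}$ in $\R$, and a small $\eps>0$. Define
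\begin{gather*}
G_j:=(c_j-\eps4^{-j},c_j+\eps4^{-j})\,,\qquad Y_k:=\R\setminus\bigcup_{j\leq N_k}G_j\,,\qquad Y:=\bigcap_kY_k\,,\\
\delta_k(x):=\min_{j\leq N_k}\frac{4^j|x_1-c_j|}{\eps}\,,\qquad
\hat\zeta_k:=\med(0,\delta_k-1,1)\,,\qquad\zeta_k:=\eta\,\med(0,\delta_k-2,1)\,.
\end{gather*}
Both cut-offs are $Ck$-Lipschitz and vanish for $x_1\notin Y_k$, and $\hat\zeta_k=1$ where $\zeta_k>0$. The $\zeta_k$ decrease to a function $\zeta_\infty$, which equals $\eta$ unless $x_1$ lies in a set of length at most $2\eps$. We fix $\eps$ so that $\norm{\zeta_\infty}>0$. We have $\zeta_k=\zeta_{k+1}$ if $N_k=N_{k+1}$, and $\norm{\zeta_k-\zeta_{k+1}}\leq C2^{-N_k}$ otherwise. Therefore
\begin{equation}\label{sumN}
\sum_k\sqrt{N_k}\,\big(h_k+\norm{\zeta_k-\zeta_{k+1}}\big)<+\infty\,.
\end{equation}

The delay is the function
\[
\gamma(x_1):=s_{k_0}+\sum_{j\geq1}\eps_j\,|G_j\cap(-\infty,x_1)|\,.
\]
Here the $\eps_j>0$ are so small that $\gamma\leq2s_{k_0}$ and $\sum_{j>N_k}\eps_j\leq\tau_k$ for all $k\geq k_0$. This is possible because, for each $j$, only finitely many $k$ have $N_k<j$. The function $\gamma$ is Lipschitz and strictly increasing, and
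\begin{equation}\label{gamma}
0\leq\gamma'\leq\tau_k\ \text{ a.e. on }Y_k\,,\qquad\gamma'=0\ \text{ a.e. on }Y\,.
\end{equation}
We use the local time $s:=t-\gamma(x_1)$, and set
\[
\mathcal R_k:=\{(t,x)\in Q:|s|\in I_k\}\,,\qquad S_k:=\{(t,x)\in\overline Q:|s|\leq s_k,\ x_1\in Y_k\}\,.
\]
Then $|\mathcal R_k|\leq C\tau_k$. The compact sets $S_k$ decrease to $S:=\{s=0,\ x_1\in Y\}\cap\overline Q$. Each time slice of $S$ lies in a hyperplane, since $\gamma$ is injective. By \eqref{gamma}, the projection $\Sigma$ of $S$ on the time axis is a compact null set. It contains neither $0$ nor $t_0$.

\subsection{One stage of the cascade}
Consider the two staircases
\[
Z(r):=4\int_0^r\one_{[0,1/4]+\Z}\,,\qquad\hat Z(r):=4\int_0^r\one_{[1/2,3/4]+\Z}\,.
\]
Both differ from the identity by at most $1$, and they increase on disjoint sets. Let $X\colon\R\to[0,1]$ be Lipschitz and $1$-periodic, with $X=0$ on $[0,1/4]$ and $X=1$ on $[1/2,3/4]$.

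By affine rescaling of fixed profiles, choose smooth functions $\beta_k,\hat\beta_k,\vartheta_k\colon I_k\to[0,1]$ as follows. The function $\beta_k$ vanishes near the ends of $I_k$, and $\vartheta_k$ increases from $0$ to $1$. Moreover, $\beta_k=1$ where $\hat\beta_k>0$, and $\hat\beta_k=1$ where $\vartheta_k'\neq0$.

A \emph{stage of order $k$} is determined by an angle $\vartheta(s)$ and a cut-off $\zeta(s,x)$, for $s\in I_k$. There are two kinds.
\begin{itemize}
\item In the \emph{ordinary} stage, $\vartheta=\vartheta_k$, and $\zeta$ is affine in $s$ and goes from $\zeta_{k+1}$ to $\zeta_k$.
\item In the \emph{reversing} stage, $\vartheta=2\vartheta_k-1$ and $\zeta=\zeta_k$.
\end{itemize}
In both cases we set
\begin{gather*}
U:=V(\vartheta(s),R_kx)\,,\qquad\psi:=\frac{\vartheta'(s)}{\det R_k}\,\Psi(R_kx)\,,\\
w:=U+\beta_k\big(h_kZ(U/h_k)-U\big)\,,\qquad\hat w:=h_k\hat Z(U/h_k)\,,\qquad\chi:=\hat\beta_k\,\hat\zeta_k\,X(U/h_k)\,.
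\end{gather*}
The product $\zeta w$ goes from $\zeta_{k+1}\phi_{k+1}$ to $\zeta_k\phi_k$ in the ordinary stage, and from $-\zeta_k\phi_k$ to $\zeta_k\phi_k$ in the reversing stage. We also use the \emph{mirrored} stage, defined for $-s\in I_k$. It is obtained from the ordinary one by changing $s$ into $-s$ and $\psi$ into $-\psi$.

We now substitute $s=t-\gamma(x_1)$ and, taking derivatives in the variables $(t,x)$, define
\[
W:=\zeta w\,,\qquad F:=\zeta\big(\psi\nabla^\perp\hat w-(w-\hat w)\nabla^\perp\psi\big)\,,\qquad\varrho:=\partial_tW-\dive F\,.
\]
The point of this choice is that the large parts of $\nabla W$ and of $F$ lie in different layers.

\begin{lem}\label{lem:stage}
In a stage of order $k$, the functions $W,F,\varrho,\chi$ vanish for $x_1\notin Y_k$. Moreover $|W|\leq2$, and almost everywhere:
\begin{enumerate}
\item[(a)] $|\nabla W|\leq C2^k$, and $|\nabla W|\leq Ck$ on $\{\chi>0\}$;
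\item[(b)] $|F|\leq C2^{k(p-1)}/h_k$, and $|F|\leq C2^{k(p-1)}$ on $\{\chi<1\}$;
\item[(c)] $|\varrho|\leq C\tau_k^{-1}(h_k+|\zeta_k-\zeta_{k+1}|)$;
\item[(d)] $\chi$, extended by zero, is Lipschitz on $\R^{1+d}$, with $|\nabla\chi|\leq Ck^22^k$ and $|\partial_t\chi|\leq Ck^42^{kp}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions follow from the definitions. In the variables $(s,x)$, each of $U,w,\hat w$ has gradient at most $C2^k$ and $s$-derivative at most $C/\tau_k$. Furthermore $|w-\hat w|\leq2h_k$, $|\nabla\zeta|\leq Ck$, $|\partial_s\zeta|\leq|\zeta_k-\zeta_{k+1}|/\tau_k$, and
\[
|\psi|+2^{-k}|\nabla\psi|+\tau_k|\partial_s\psi|\leq C4^{-k}/\tau_k\,.
\]
By \eqref{move}, $\partial_sU+\{\psi,U\}=0$. Hence
\[
|\partial_sw+\{\psi,w\}|=|\beta_k'|\,|h_kZ(U/h_k)-U|\leq Ch_k/\tau_k\,.
\]
The substitution replaces $\partial_1$ by $\partial_1-\gamma'\partial_s$. For $x_1\in Y_k$, by \eqref{gamma}, it preserves the gradient bounds above up to a constant. It changes $\{\psi,w\}$ by at most
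\[
\tau_k\big(|\partial_s\psi||\nabla w|+|\nabla\psi||\partial_sw|\big)\leq C2^{-k}/\tau_k\,.
\]
Since $2^{-k}/\tau_k=2^{k(p-1)}/h_k$ and $h_k\geq k^{-2}$, we obtain (d) and the first bounds in (a) and (b).

On the open set $\{\chi>0\}$ we have $\beta_k=1$ and $U/h_k\notin[0,1/4]+\Z$. Thus $w$ is locally constant there, and $\nabla W=w\nabla\zeta$. This completes (a). At a point where $\chi<1$, one of the three factors of $\chi$ is less than $1$. Accordingly $\psi=0$, or $\zeta=0$, or $\hat w$ is locally constant. In each case $F=-\zeta(w-\hat w)\nabla^\perp\psi$, which completes (b). Finally,
\[
\dive\big(\psi\nabla^\perp\hat w-(w-\hat w)\nabla^\perp\psi\big)=\{\hat w,\psi\}-\{\psi,w-\hat w\}=-\{\psi,w\}\,,
\]
so that
\[
\varrho=\zeta\big(\partial_tw+\{\psi,w\}\big)+w\,\partial_t\zeta-\nabla\zeta\cdot\big(\psi\nabla^\perp\hat w-(w-\hat w)\nabla^\perp\psi\big)\,.
\]
As $k2^{-k}\leq Ch_k$, this gives (c).
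\end{proof}

\subsection{The approximation}
\label{ssec:approx}
Let $u_0:=\zeta_{k_0}\phi_{k_0}$. For $\nu\in\{1,-1,0\}$ and $n>k_0$ we define $W^n$ according to the value of $s$:
\begin{itemize}
\item for $s\leq-s_{k_0}$, it equals $\nu u_0$;
\item for $-s\in I_k$ with $k_0\leq k<n$, it is $\nu$ times the function $W$ of the mirrored stage;
\item for $-s_n\leq s\leq s_{n+1}$, it equals $\nu\zeta_n\phi_n$;
\item for $s\in I_n$, it equals $\zeta_n\phi_n$ if $\nu=1$, the function $W$ of the reversing stage if $\nu=-1$, and $\tau_n^{-1}(s-s_{n+1})\zeta_n\phi_n$ if $\nu=0$;
\item for $s\in I_k$ with $k_0\leq k<n$, it is the function $W$ of the ordinary stage;
\item for $s\geq s_{k_0}$, it equals $u_0$.
\end{itemize}
Let $F^n$ and $\varrho^n$ be the corresponding functions of the stages, multiplied by $\nu$ in the mirrored ones, and zero elsewhere. Let $f^n:=0$ if $\nu=\pm1$, and $f^n:=\tau_n^{-1}\one_{I_n}(s)\zeta_n\phi_n$ if $\nu=0$. The function $W^n$ is Lipschitz and vanishes near $\partial\Omega$, and $F^n$ vanishes near the interfaces between the pieces. Since $s_{k_0}\leq\gamma\leq2s_{k_0}$, we have
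\begin{equation}\label{eqW}
\partial_tW^n=\dive F^n+\varrho^n+f^n\,,\qquad W^n(0)=\nu u_0\,,\qquad W^n(t_0)=u_0\,.
\end{equation}

To a stage of order $k$ we attach the function $\sigma_k\chi$ in cases {\bf V} and {\bf W}, and $\sigma_k\chi^q$ in case {\bf D}. The coefficient $\pi$ is the sum of these functions over all ordinary and mirrored stages of order $k\geq k_0$. \emph{It does not depend on $\nu$.} The coefficient $\pi^n$ is the sum over the ordinary and mirrored stages with $k_0\leq k<n$, together with the reversing stage of order $n$ if $\nu=-1$. It is Lipschitz, and $\pi^n=\pi$ on $\overline Q\setminus S_n$. We write $M^n:=\mathsf M(\pi^n,\cdot)$ and $A^n:=A_{M^n}$.

Let us check the regularity of $\pi$. In cases {\bf V} and {\bf D}, put $r:=|x-x'|+|t-t'|^{1/p}$. By Lemma~\ref{lem:stage}(d) and the concavity of $\omega$, the values of a summand of order $k$ at $(t,x)$ and $(t',x')$ differ by at most
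\[
\sigma_k\min\{1,Ck^42^kr\}\leq\omega(r_k)\min\{1,r/r_k\}\leq\omega(r)\,,
\]
provided $k_0$ is large. The summands are nonnegative and have disjoint supports, so their sum equals their supremum. This proves \eqref{modulus}. Also, $\pi\leq\sigma_{k_0}$ and $|\pi^n-\pi|\leq\sigma_n$. In case {\bf W}, both $\pi$ and $\pi^n$ are bounded by $\bar\pi:=\sum_k\sigma_k\one_{\mathcal R_k}$. For $\beta<1/2$ we have $\sigma_k^\beta=o(k)$, while $|\mathcal R_k|\leq C4^{-k}$. Hence $\exp(\bar\pi^\beta)\in L^1(Q)$, and $\pi^n\to\pi$ in $L^r(Q)$ for all $r<\infty$. In all cases $M$ and $M^n$ satisfy {\bf H0}, and
\begin{equation}\label{dom}
\sup_nM^n(\cdot,z)\in L^1(Q)\qquad\forall\,z\geq0\,.
\end{equation}

Since $\pi^n$ is Lipschitz, and so is $(\pi^n)^{1/q}$ in case {\bf D}, there are constants $C_n\geq1$ with
\begin{equation}\label{locbal}
M^n(t,y,\lambda)\leq C_nM^n(t,x,\lambda)\qquad\text{for }\lambda\geq1,\ |x-y|\leq1/\lambda\,.
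\end{equation}
By convexity, $M^n$ satisfies {\bf H1}, in case {\bf H1i}. The same is true of $M$ on every cylinder whose closure misses $S$, because $M=M^n$ there for large $n$.

By Theorem~\ref{thm:wp} there is a unique solution $u^n$ of
\[
\partial_tu^n-\dive A^n(\nabla u^n)=f^n\,,\qquad u^n(0)=\nu u_0\,.
\]

\subsection{Uniform estimates}
\label{ssec:est}
We first bound the cost of the trajectories $W^n$.

\begin{lem}\label{lem:cost}
There are $e\in L^1(Q)$ and $\varrho_*\in L^1(0,T;H)$, independent of $n$ and $\nu$, such that
\[
M^n(4\nabla W^n)+(M^n)^*(4F^n)\leq e\,,\qquad|\varrho^n|\leq\varrho_*\,.
\]
Moreover, $\int_0^{t_0}\!\int_\Omega e$ and $\norm{\varrho_*}_{L^1(0,T;H)}$ tend to zero as $k_0\to\infty$.
\end{lem}

\begin{proof}
Consider a stage of order $k$. On $\{\chi=0\}$ we have $M^n(z)=z^p$. On $\{\chi>0\}$, the quantity $M^n(Ck)$ grows at most polynomially in $k$. Lemma~\ref{lem:stage}(a) thus gives $M^n(4\nabla W^n)\leq C2^{kp}$.

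Let $p':=p/(p-1)$. From $M^n(z)\geq z^p-1$ we get $(M^n)^*(y)\leq1+y^{p'}$. On $\{\chi=1\}$ we have $M^n=\mathsf M(\sigma_k,\cdot)$. There, \eqref{param} gives $M^n(z)\geq(z/h_k)^p$ for $z\geq h_k2^k$. Hence $M^n(z)\geq(z/h_k)^p-2^{kp}$ for all $z$, and
\[
(M^n)^*(y)\leq2^{kp}+(h_ky)^{p'}\qquad\text{on }\{\chi=1\}\,.
\]
Lemma~\ref{lem:stage}(b) now gives $(M^n)^*(4F^n)\leq C2^{kp}$ on the whole stage.

Outside the stages, $\pi^n$ and $F^n$ vanish. There $|\nabla W^n|\leq C2^{k_0}$ if $|s|\geq s_{k_0}$, and $|\nabla W^n|\leq C2^n$ if $|s|\leq s_n$. Up to a null set, the latter region is $\bigcup_{k\geq n}\mathcal R_k$. We may therefore take
\[
e:=C2^{k_0p}+C\sum_{k\geq k_0}2^{kp}\one_{\mathcal R_k}\,,\qquad\text{for which}\qquad\int_0^{t_0}\!\!\int_\Omega e\leq C\sum_{k\geq k_0}h_k\,.
\]

By Lemma~\ref{lem:stage}(c) we may take
\[
\varrho_*:=C\sum_{k\geq k_0}\tau_k^{-1}\big(h_k+|\zeta_k-\zeta_{k+1}|\big)\one_{\mathcal R_k\cap\{x_1\in Y_k\}}\,.
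\]
By the Fubini theorem, the $k$-th term has norm at most $C\tau_k^{-1/2}(h_k+\norm{\zeta_k-\zeta_{k+1}})$ in $L^2(Q)$. The set $Y_k$ consists of at most $N_k+1$ intervals. By \eqref{gamma}, $\gamma$ varies by at most $C\tau_k$ on each of them, as long as $x\in\Omega$. So the $k$-th term vanishes outside a set of times of measure $CN_k\tau_k$. By the Cauchy--Schwarz inequality, $\norm{\varrho_*}_{L^1(0,T;H)}$ is at most $C$ times the tail $k\geq k_0$ of the series \eqref{sumN}.
\end{proof}

Set $v^n:=u^n-W^n$. By \eqref{eqW},
\begin{equation}\label{eqv}
\partial_tv^n=\dive\big(A^n(\nabla u^n)-F^n\big)-\varrho^n\,,\qquad v^n(0)=0\,.
\end{equation}
Recall that $A^n(\xi)\cdot\xi=M^n(\xi)\geq(M^n)^*(A^n(\xi))$. The Young inequality gives
\[
|A^n(\xi)\cdot\nabla W^n|+|F^n\cdot\xi|\leq\tfrac12M^n(\xi)+\tfrac14e\,,\qquad|F^n\cdot\nabla W^n|\leq\tfrac1{16}e\,.
\]
Consequently,
\begin{equation}\label{pointwise}
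\big(A^n(\nabla u^n)-F^n\big)\cdot\nabla v^n\geq\tfrac12M^n(\nabla u^n)-e\,.
\end{equation}
Theorem~\ref{thm:chain}, applied with $M^n$, yields
\begin{equation}\label{est1}
\norm{v^n(t)}^2+\int_0^t\!\!\int_\Omega M^n(\nabla u^n)\leq2\int_0^t\!\!\int_\Omega\big(e+\varrho_*|v^n|\big)\,.
\end{equation}
In particular,
\[
\sup_{t\leq t_0}\norm{v^n(t)}\leq\Big(2\int_0^{t_0}\!\!\int_\Omega e\Big)^{1/2}+2\norm{\varrho_*}_{L^1(0,T;H)}\,.
\]
As $k_0\to\infty$ the right-hand side tends to zero, whereas $\norm{u_0}^2\to\frac13\norm{\zeta_\infty}^2>0$. We now fix $k_0$ so large that
\begin{equation}\label{shadow}
\norm{u^n(t_0)-u_0}\leq\tfrac12\norm{u_0}\qquad\text{for all $n$ and $\nu$}\,.
\end{equation}

From \eqref{est1} and $|W^n|\leq2$ we also have
\begin{equation}\label{est2}
\sup_{t\in[0,T]}\norm{u^n(t)}^2+\int_QM^n(\nabla u^n)\leq C\,.
\end{equation}
Next, \eqref{tail} and \eqref{pointwise} give
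\[
\norm{(|v^n(t)|-K)_+}^2\leq2\int_{Q\cap\{|v^n|>K\}}\big(e+\varrho_*|v^n|\big)\,.
\]
Each time slice of $\{|v^n|>K\}$ has measure at most $C/K^2$. So the right-hand side is at most
\[
C\int_0^T\sup_{|E|\leq C/K^2}\Big(\int_Ee(t)+\norm{\varrho_*(t)\one_E}\Big)\,dt\,,
\]
which tends to zero as $K\to\infty$ by dominated convergence. Hence
\begin{equation}\label{est3}
\lim_{K\to\infty}\ \sup_n\sup_{t\in[0,T]}\norm{(|u^n(t)|-K)_+}=0\,.
\end{equation}
If $\nu=\pm1$, then \eqref{tail} applied to $u^n$ with $K=1$ shows in addition that $|u^n|\leq1$.

\subsection{Passage to the limit}
Fix $\nu$.

{\sc Step 1: weak limits}. By \eqref{ui}, \eqref{dom}, \eqref{est2}, and Lemma~\ref{lem:cost}, the fields $A^n(\nabla u^n)$ and $F^n$ are uniformly integrable. By \eqref{eqv}, the functions $(v^n(\cdot),\varphi)$ are equicontinuous for each $\varphi\in C^\infty_c(\Omega)$. Along a subsequence, therefore, $v^n(t)$ converges weakly in $H$ for every $t$, and $A^n(\nabla u^n)\wto\Xi$ in $L^1(Q)$.

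Let $t\notin\Sigma$. Then $\{t\}\times\overline\Omega$ misses $S_n$ for large $n$, so $W^n(t)$ is eventually independent of $n$. Thus $u^n(t)$ has a weak limit $u(t)$. If $\nu=0$, then for large $n$
\[
\int_0^t(f^n,\varphi)=\int_{\Omega\cap\{\gamma(x_1)<t\}}\zeta_n\phi_n\varphi\,,
\]
which tends to zero. Hence, for each $\nu$,
\[
(u(t),\varphi)=\nu(u_0,\varphi)-\int_0^t\!\!\int_\Omega\Xi\cdot\nabla\varphi\qquad\forall\,\varphi\in C_c^\infty(\Omega)\,.
\]
This formula extends $u$ to a weakly continuous function $[0,T]\to H$. By \eqref{est2}, $u^n\wto u$ in $L^p(0,T;W^{1,p}_0(\Omega))$. On compact sets of times that miss $\Sigma$ we have $M^n=M$ for large $n$. Exhausting the complement of $\Sigma$ by such sets, we get
\begin{equation}\label{lsc}
\int_{t_1}^{t_2}\!\!\int_\Omega M(\nabla u)\leq\liminf_{n\to\infty}\int_{t_1}^{t_2}\!\!\int_\Omega M^n(\nabla u^n)\qquad\text{for all }t_1\leq t_2\,.
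\end{equation}
So $u\in\mathcal U$ and $A(\nabla u)\in L^{M^*}$. By weak lower semicontinuity, \eqref{est3} holds for $u$ as well.

{\sc Step 2: identification of the flux}. Let $t_2\in(0,T]\setminus\Sigma$, and take any subsequence. By the Fatou lemma, $\liminf_n\norm{\nabla u^n(t_1)}_{L^p}<+\infty$ for almost every $t_1$. Choose such a $t_1<t_2$ with $[t_1,t_2]\cap\Sigma=\emptyset$. By the Rellich theorem and \eqref{est3}, $u^n(t_1)\to u(t_1)$ in $H$ along a further subsequence.

On $[t_1,t_2]$ we have $A^n=A$ and $f^n=0$ for large $n$, and Theorem~\ref{thm:wp} applies. We use \eqref{dep} to compare $u^n$ with the solution that starts from $u(t_1)$. This shows that the latter is $u$, that $u^n\to u$ in $C^0([t_1,t_2];H)$, and that
\[
\int_{t_1}^{t_2}\!\!\int_\Omega\big(A(\nabla u^n)-A(\nabla u)\big)\cdot\nabla(u^n-u)\to0\,.
\]
By strict monotonicity, $\nabla u^n\to\nabla u$ almost everywhere along a subsequence. Thus $\Xi=A(\nabla u)$ on $(t_1,t_2)\times\Omega$. As $\Sigma$ is closed and null, this identity holds almost everywhere in $Q$. So $u$ is a solution with initial datum $\nu u_0$ and with $f=0$. Since the subsequence was arbitrary, $u^n(t)\to u(t)$ in $H$ for every $t\notin\Sigma$. In particular $u^n\to u$ in $L^2(Q)$.

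{\sc Step 3: continuity}. Fix $t_*\in[0,T]$ and $K>0$. Let $g$ be Lipschitz, with $0\leq g\leq K$ and with compact support in $\{x\in\Omega:(t_*,x)\notin S\}$. This open set has full measure in $\Omega$, so $\norm{K-g}$ can be made arbitrarily small. Proposition~\ref{prop:local} applies on a closed interval that is a neighbourhood of $t_*$ in $[0,T]$. It shows that $J_g(u(\cdot))$ is continuous at $t_*$. Since $J_g$ is convex with $1$-Lipschitz gradient,
\[
\tfrac12\norm{\TT_gu(t)-\TT_gu(t_*)}^2\leq J_g(u(t))-J_g(u(t_*))-\big(\TT_gu(t_*),u(t)-u(t_*)\big)\,.
\]
By the weak continuity of $u$, the function $\TT_gu$ is strongly continuous at $t_*$. Moreover,
\[
\sup_t\norm{u(t)-\TT_gu(t)}\leq\sup_t\norm{(|u(t)|-K)_+}+\norm{K-g}\,,
\]
and the right-hand side can be made arbitrarily small. Hence $u\in C^0([0,T];H)$.

{\sc Step 4: conclusion}. Denote the three solutions by $u^{(\nu)}$. By \eqref{shadow},
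\[
u^{(\nu)}(0)=\nu u_0\,,\qquad\|u^{(\nu)}(t_0)-u_0\|\leq\tfrac12\norm{u_0}\,.
\]
The solution $u^{(0)}$ proves Theorem~\ref{thm:ill}(ii). Since $A$ and $A^n$ are odd, $u^{(1)}$ and $-u^{(-1)}$ are bounded solutions with initial datum $u_0$, and each is a limit of solutions with Lipschitz coefficients and the same datum. At time $t_0$ their distance is at least $\norm{u_0}$. The energy equality for $u^n$, Step~2, and \eqref{lsc} give \eqref{en_ineq} for $t_1,t_2\notin\Sigma$. By continuity it holds for all times. This proves (iii).

\subsection{Absence of the Lavrentiev gap}
It remains to prove (i). Since $M(2z)\leq CM(z)$, modular convergence is a norm convergence, and we may approximate in several steps. By dominated convergence, we may assume that $|u|\leq K$ and that $u(t)=0$ outside a compact set of times that misses $\Sigma$. On that set $M$ satisfies \eqref{locbal} with a fixed constant.

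Apply Lemma~\ref{lem:trunc} with $g=K$ on $\Omega$, and let $\mathcal B_\lambda:=\{\TT^\lambda u\neq u\}$. Then $|\mathcal B_\lambda|\to0$ as $\lambda\to\infty$, and
\[
\int_{\mathcal B_\lambda}M(\lambda)\leq C\int_{\{|\nabla u|>\lambda\}}|\nabla u|\,\frac{M(\lambda)}{\lambda}\leq C\int_{\{|\nabla u|>\lambda\}}M(\nabla u)\to0\,.
\]
Hence $\TT^\lambda u\to u$ in $L^2(Q)$ and $\int_QM(\nabla\TT^\lambda u-\nabla u)\to0$. So we may assume that $\nabla u$ is bounded. We then replace $u$ by $u-\med(-1/j,u,1/j)$, cut off near $t=0$ and $t=T$, and mollify. The gradients remain bounded and converge in measure, and (i) follows from {\bf H0} by dominated convergence. This completes the proof of Theorem~\ref{thm:ill}.\qed

\section{Applications}
\label{sec:appl}

We now verify {\bf H1} for the three model equations. In each of them {\bf H0} is immediate, and $A=A_M$ satisfies {\bf H2}.

\subsection{Variable exponents}
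We prove Theorem~\ref{thm:sharp}. Assume \eqref{osgood}, and take an exponent in $\mathcal P$. Set
\[
\lambda_n:=4^n\,,\qquad\omega_n:=\omega(1/\lambda_n)\,,\qquad\theta_n:=\lambda_n^{\omega_n/p}\,,\qquad E_n:=\emptyset\,,
\]
for $n\geq1$ so large that $\omega_n\leq p/2$. Since $(\omega_n)_n$ is nonincreasing,
\[
\lambda_{n+1}/\theta_{n+1}\geq\lambda_{n+1}^{1-\omega_n/p}\geq2\lambda_n/\theta_n\,.
\]
For $|x-y|\leq1/\lambda_n$ we have
\[
(\lambda_n/\theta_n)^{p(t,y)}\leq\lambda_n^{p(t,x)+\omega_n}\theta_n^{-p}=\lambda_n^{p(t,x)}\,,
\]
which is \eqref{balance}. On $[1/\lambda_n,4/\lambda_n]$ we have $r^{\omega(r)/p}\leq(4/\lambda_n)^{\omega_n/p}\leq2/\theta_n$. So \eqref{osgood} gives $\sum_n1/\theta_n=+\infty$, and {\bf H1ii} holds. By Theorems~\ref{thm:chain} and \ref{thm:wp}, (a) implies (b), (c), and (d).

If \eqref{osgood} fails, the exponent $p+\pi$ of Theorem~\ref{thm:ill} belongs to $\mathcal P$. A nonzero solution with zero data violates each of (b), (c), and (d).\qed

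Taking $p=2$, we see that an arbitrarily small continuous perturbation of the exponent in the heat equation can destroy uniqueness.

\subsection{Double-phase equations}
Consider
\[
\partial_tu-\dive\big(|\nabla u|^{p-2}\nabla u+a(t,x)|\nabla u|^{q-2}\nabla u\big)=f\,,
\]
with $1<p\leq q$, $0<\alpha\leq1$, and $a\geq0$ bounded and $\alpha$-H\"older in $x$, uniformly in $t$. If $q\leq p+\alpha$, then $a(t,y)\lambda^q\leq a(t,x)\lambda^q+C\lambda^p$ for $\lambda\geq1$ and $|x-y|\leq1/\lambda$. Thus {\bf H1} holds with bounded $\theta_n$, and we recover the well-posedness known from \cite{BGS}. Theorem~\ref{thm:ill} supplies the converse. For $d\geq2$, uniqueness holds for all such coefficients if and only if $q\leq p+\alpha$. This is so for every $p>1$, including $p>d$.

\subsection{The heat equation with unbounded conductivity}
Consider the linear equation
\[
\partial_tu-\dive\big(\rho(t,x)\nabla u\big)=f\,,
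\]
with $\rho\geq1$ measurable. Suppose that $\exp(\eps\sqrt\rho)\in L^1(Q)$ for some $\eps>0$. Take $\lambda_n:=4^n$, $\theta_n:=Kn$, and $E_n:=\{\rho>\theta_n^2\}$. Then \eqref{balance} holds, and
\[
\int_{E_n}\rho\,\lambda_n^2\leq C\,16^n\exp(-\eps Kn/2)\to0
\]
if $K$ is large. So {\bf H1ii} holds, and the problem is well posed in the class $\int_Q\rho|\nabla u|^2<+\infty$. By Theorem~\ref{thm:ill} the square root cannot be replaced by a smaller power. For $d\geq2$ and $\beta>0$, uniqueness holds for all $\rho\geq1$ with $\exp(\rho^\beta)\in L^1(Q)$ if and only if $\beta\geq1/2$.

\end{document}
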